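\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
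\newcommand{\one}{\mathbf 1}
\newcommand{\bE}{\mathbf E}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Realizations of simple affine vertex algebras in arbitrary rank]{Realizations of simple affine vertex algebras by inverse Hamiltonian reduction: arbitrary rank and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every basic Lie superalgebra $\g$ and every $k\notin\Z_{\ge0}$ we embed the simple affine vertex algebra $V_k(\g)$ into the tensor product of its simple minimal $\W$-algebra with a half-lattice vertex algebra and free fields. For $sl(M|N)$, $M\neq N$, we construct such embeddings at every level for any two comparable nilpotent orbits, together with a criterion for passing to the simple quotients. For any simple Lie algebra and any nilpotent element we obtain a realization in a completed tensor product. For the principal nilpotent element, an uncompleted realization by restriction to an open subset exists only in type $A$.
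\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a basic simple Lie superalgebra, possibly a Lie algebra, and let $k\in\C$. We write $V^k(\g)$ for the universal affine vertex algebra and $V_k(\g)$ for its simple graded quotient. For an even nilpotent element $f$, let $H_f$ be the quantum Hamiltonian reduction. Set $\W^k(\g,f)=H_f(V^k(\g))$, and let $\W_k(\g,f)$ be its simple graded quotient.

Building on a realization of A. M. Semikhatov \cite{S}, D. Adamovi\'c constructed in \cite[Theorem 1.1]{A} inclusions
\begin{equation}\label{inclusion}
V_k(\g)\subset \W_k(\g,f)\otimes\F
\end{equation}
for $\g=sl(2)$ and $\g=osp(1,2)$ at non-integral admissible levels. Here $\F$ consists of lattice type and free fields. The existence of such an inclusion for general $\g$ was left open there.

Many cases have been treated since. Simple quotients were studied for the Bershadsky--Polyakov algebra \cite{AKR}, for $sl(3)$ \cite{ACG}, for subregular $\W$-algebras of type $A$ \cite{F1} and for $psl(2|2)$ \cite{FRR}. The Deligne series was treated in \cite{BMR} at levels where the $\W$-algebra factor is trivial. Embeddings of universal algebras are known for hook type orbits \cite{F2}, for $sl(4)$ \cite{FFFN} and for reductions of Virasoro type \cite{FKN}. The most general result known to us is due to D. Butson and S. Nair \cite{BN1,BN2}. It covers all comparable pairs of orbits in type $A$, at generic level and for $\hbar$-adic vertex algebras.

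Let $W$ be the Weyl vertex algebra, let $\Pi(0)\subset\Pi^{1/2}(0)$ be the half-lattice vertex algebras of \cite{A}, and let $F(\fw)$ be the free field algebra of a symplectic superspace $\fw$. Our first result gives (\ref{inclusion}) for every $\g$.

\begin{theorem}\label{main-min}
Let $\theta$ be a minimal root of $\g$, normalized by $(\theta|\theta)=2$, and let $\g=\bigoplus\g_j$ be the corresponding minimal grading. An embedding
$$V_k(\g)\hookrightarrow \W_k(\g,f_\theta)\otimes F(\g_{1/2})\otimes\Pi^{1/2}(0),\qquad e_\theta\mapsto e^{c},$$
exists if and only if $k\notin\Z_{\ge0}$. If $\g$ is a Lie algebra, the last two factors can be replaced by $W^{\otimes(h^\vee-2)}\otimes\Pi(0)$.
\end{theorem}

For $sl(2)$ and $osp(1,2)$ the targets are those of \cite{A}. In type $A$ we can use every nilpotent orbit.

\begin{theorem}\label{main-A}
Let $\g=sl(M|N)$ with $M\ne N$ ($N=0$ is allowed), let $k\in\C$, and let $f_1$ lie in the closure of the orbit of $f_2$. There is an embedding
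$$\W^k(\g,f_1)\hookrightarrow\W^k(\g,f_2)\otimes\F,$$
where $\F$ is a tensor product of copies of $\Pi(0)$, of $W$ and of pairs of free fermions. Assume that $H_{f_1}(V_k(\g))\ne0$, as is the case for $f_1=0$. Then this map induces an embedding
$$\W_k(\g,f_1)\hookrightarrow\W_k(\g,f_2)\otimes\F$$
if and only if $H_{f_2}(V_k(\g))\neq0$.
\end{theorem}

The same statement holds for $so(5)$ and $so(7)$, see Example \ref{example-B}. One would like to have it for every $\g$ and every $f$. For Lie algebras and $f_1=0$ we construct the map after completing the tensor product with respect to a $\Z$-grading of the free fields.

\begin{theorem}\label{main-formal}
Let $\g$ be a simple Lie algebra, $k\in\C$, and $f$ a nilpotent element whose orbit has dimension $2n$. There is a homomorphism
$$\Psi:V^k(\g)\to\W^k(\g,f)\hotimes W^{\otimes n}$$
which induces an embedding $V_k(\g)\hookrightarrow\W_k(\g,f)\hotimes W^{\otimes n}$ if and only if $H_f(V_k(\g))\ne0$.
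\end{theorem}

In \cite{BN1,BN2} inverse reduction is restriction to a Zariski open subset. In that sense the general uncompleted statement is false.

\begin{theorem}\label{main-nogo}
Let $\g$ be a simple Lie algebra, $f$ a principal nilpotent element and $k\in\C$. A homomorphism $V^k(\g)\to\W^k(\g,f)\otimes\Pi(0)^{\otimes a}\otimes W^{\otimes b}$ inducing an open immersion of associated varieties exists, for some $a$ and $b$, if and only if $\g$ is of type $A$.
\end{theorem}

We do not settle whether, outside the types $A_n$, $B_2$, $B_3$, the principal inclusion (\ref{inclusion}) can hold without completion through a map which is not an open immersion.

The proofs take place inside BRST complexes and use neither screening operators nor any assumption on $k$. Their ingredients have the following origins.
\begin{itemize}
\item In Section \ref{exchange} we compare reductions along different nilpotent subalgebras. This is a vertex algebra form of the root exchange of \cite{GGS} and of the wall crossing for good gradings of \cite{BG}. Independence of the good grading for affine $\W$-algebras appears in \cite{AKM,GJ}. For reduction by stages see \cite{GJ,FN}.

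\item In Section \ref{steps} we show that, under a Lie-theoretic condition, $H_f(V)$ splits as a tensor product once one field is inverted and a root of it is adjoined. For localization of vertex algebras see \cite{ADS} and its references. Theorems \ref{main-min} and \ref{main-A} are deduced in Sections \ref{minimal} and \ref{typeA}. The finite analogue of Theorem \ref{main-min} is due to A. Premet \cite{P1} and, without the square root, to G. Liu \cite{Liu}.

\item Theorem \ref{main-formal} is proved in Section \ref{formal}. It is a counterpart of I. Losev's decomposition theorem \cite{Lo}. The proof combines the semi-regular module of \cite{AG} with the idea, taken from \cite{ACF}, of removing part of a BRST differential by an automorphism.

\item Theorem \ref{main-nogo} is proved in Section \ref{obstruction}. The use of the Weyl group action on the generic orbit follows \cite{CKPR}; compare \cite{P2}.
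\end{itemize}

\section{Preliminaries}

In this section we fix notation and recall the free field algebras and BRST complexes that we need.

All algebras, ideals and subspaces are $\Z_2$-graded, and the zero vertex algebra is allowed. We write $ab=a_{(-1)}b$, and we say that $a$ and $b$ commute if $[a_\lambda b]=0$. An element $a$ is \emph{locally nilpotent} if each $a_{(n)}$, $n\ge0$, acts locally nilpotently. The letter $V$ always denotes a graded quotient of $V^k(\g)$, and \emph{natural} means compatible with the surjections between such quotients. The algebras $V_k(\g)$ and $\W_k(\g,f)$ are simple, also at the critical level, because the top components of the elements of an ideal span a graded ideal.

\subsection{Free fields}
Let $\fw$ be a finite-dimensional superspace with a non-degenerate even skew-supersymmetric form. The vertex algebra $F(\fw)$ is freely generated by $\Phi_w$, $w\in\fw$, with $[{\Phi_w}_\lambda\Phi_{w'}]=\langle w,w'\rangle$. Up to isomorphism it depends only on the dimensions of the even and odd parts of $\fw$. The case of dimension $(2|0)$ is $W$, with generators $\beta,\gamma$ and $[\beta_\lambda\gamma]=1$.

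The half-lattice vertex algebra $\Pi^{1/m}(0)$ (cf. \cite{BDT}) is generated by $c$, $p$ and the commuting elements $u^s=e^{sc}$, $s\in\frac1m\Z$, with
$$[c_\lambda c]=[p_\lambda p]=0,\quad [p_\lambda c]=\lambda,\quad [p_\lambda u^s]=su^s,\quad \partial u^s=s\,cu^s.$$
We put $\Pi(0)=\Pi^1(0)$. Following \cite{FMS}, we regard $W$ as a subalgebra of $\Pi(0)$ by $\beta=u$ and $\gamma=-(p+\frac c2)u^{-1}$.

\begin{lemma}\label{fms}
The element $u$ is locally nilpotent, and the operators $u^s_{(-1)}$ are bijective on $\Pi^{1/m}(0)$. Every vector of $\Pi(0)$ is sent into $W$ by a power of $u_{(-1)}$.
\end{lemma}
\begin{proof}
Filter by the number of modes of $p$. The operators $u_{(n)}$, $n\ge0$, lower the filtration. The associated graded algebra is commutative, and $u^s_{(-1)}$ acts on it as multiplication by the unit $u^s$. For $m=1$ it is generated by $u^{-1}$ and the symbols $\partial^ju$, $\partial^j(pu^{-1})$ of elements of $W$. Now use induction on the filtration degree.
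\end{proof}

\begin{lemma}\label{split}
Let $K$ be a subalgebra of a vertex algebra $B$. Assume one of the following:
\begin{itemize}
\item[(a)] $K\cong F(\fw)$, and $\Phi_w$ is locally nilpotent in $B$ for $w$ in a homogeneous basis;
\item[(b)] $K\cong\Pi^{1/m}(0)$, and on $B$ we have $c_{(0)}=0$, $p_{(0)}$ is semisimple with eigenvalues in $\frac1m\Z$, and $c_{(n)},p_{(n)}$ are locally nilpotent for $n\ge1$.
\end{itemize}
Then $B=\Com(K,B)\otimes K$. Every $K$-submodule of $B$ has the form $M\otimes K$ with $M\subset\Com(K,B)$.
\end{lemma}
\begin{proof}
Case (a) is the algebraic Stone--von Neumann theorem \cite[Theorem 1.7.3]{FLM} and its Clifford version. In case (b) that theorem shows that $B$ is the tensor product of a Fock space for the non-zero modes of $c,p$ with their vacuum space $\Omega$. Since $c_{(0)}=0$, the equation for $\partial u^s$ gives
$$Y(u^s,z)=\exp\Big(s\sum_{n>0}\frac{c_{(-n)}}{n}z^n\Big)\,Z_s\,\exp\Big(-s\sum_{n>0}\frac{c_{(n)}}{n}z^{-n}\Big).$$
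The operators $Z_s$ commute with these modes, satisfy $Z_sZ_t=Z_{s+t}$, and raise the eigenvalue of $p_{(0)}$ by $s$. Hence $\Omega=\bigoplus_sZ_s\Omega_0$, where $\Omega_0=\Omega\cap\ker p_{(0)}=\Com(K,B)$. The same argument applies to submodules.
\end{proof}

\subsection{BRST complexes}
Let $\n$ be a finite-dimensional nilpotent Lie superalgebra. An \emph{$\n$-algebra} is a vertex algebra $B$ with an even linear map $J:\n\to B$ such that $[J(a)_\lambda J(b)]=J([a,b])$ and $J(a)$ is locally nilpotent for homogeneous $a$. Tensor products of $\n$-algebras are $\n$-algebras. An even character $\chi$ of $\n$ defines a one-dimensional $\n$-algebra $\C_\chi$.

Let $\Lambda(\n)$ be the ghost algebra. Its generators $\varphi_a$ ($a\in\n$) and $\varphi^\xi$ ($\xi\in\n^*$) have reversed parity and ghost numbers $-1$ and $1$. For a basis $a_i$ we write $\varphi_i$ and $\varphi^i$. The complex $C(\n,B)=B\otimes\Lambda(\n)$ has differential $d=Q_{(0)}$, where
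$$Q=\sum_i\pm J(a_i)\varphi^i-\frac12\sum_{i,j,l}\pm c_{ij}^l\,\varphi_l\varphi^i\varphi^j$$
with the usual signs \cite{KRW}. One has $[Q_\lambda Q]=0$ and
$$d\varphi_a=J(a)+J^{gh}(a),\qquad [{d\varphi_a}_\lambda\varphi_b]=\pm\varphi_{[a,b]},$$
where $J^{gh}(a)$ is the locally nilpotent quadratic current of the adjoint action. The cohomology, in all ghost numbers, is denoted by $H(\n,B)$.

\subsection{$\W$-algebras}
A \emph{grading element} is an even $x\in\g$ such that $\ad x$ is semisimple with rational eigenvalues. We write $\g_j(x)$ for the eigenspaces and put $\n(x)=\g_{\ge1/2}(x)$. For even $f\in\g$ let $\chi_f=(f|\cdot)$, and let $\g^f$ be the centralizer of $f$.

Let $\n\subset\g_{>0}(x)$ be a subalgebra, and let $\chi$ be an even functional vanishing on $[\n,[\n,\n]]$. Let $\fr$ be the radical of the form $\chi([a,b])$ on $\n$. It contains $[\n,\n]$. Then
$$B(\n,\chi)=V\otimes F(\n/\fr),\qquad J(a)=a+\Phi_{\bar a}+\chi(a),$$
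is an $\n$-algebra. We put $\cH(\n,\chi)=H(\n,B(\n,\chi))$.

For nilpotent $f$, let $x_0$ be a \emph{Dynkin element}, i.e., half of the semisimple element of an $sl(2)$-triple containing $f$, with $[x_0,f]=-f$. Then $\g^f\subset\g_{\le0}(x_0)$. The reduction of \cite{KRW} is
$$H_f(V)=\cH(\n(x_0),\chi_f).$$
In particular $H_0(V)=V$. By \cite[Theorem 4.1]{KW}, $H_f(V^k(\g))$ is concentrated in ghost number zero, and it is freely generated by elements of positive weight indexed by a basis of $\g^f$. Hence Li's filtration \cite{Li} of $\W^k(\g,f)$ is separated, and the associated graded algebra is free supercommutative. If $\g$ is a Lie algebra, the $C_2$-algebra of $\W^k(\g,f)$ is the Poisson algebra of functions on the Slodowy slice $\mathcal S_f$ \cite{DK}.

\section{Changing the nilpotent subalgebra}\label{exchange}

In this section we compare the algebras $\cH(\n,\chi)$ for different $\n$. All isomorphisms are natural and preserve the ghost number.

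\subsection{Removing one constraint}

\begin{lemma}\label{gauge}
Let $B$ be an $\n$-algebra. Let $\xi\ne0$ be a homogeneous functional vanishing on $[\n,\n]$, and put $\fl=\ker\xi$. Let $\gamma\in B$ be a homogeneous locally nilpotent element with
$$[\gamma_\lambda\gamma]=0,\qquad [J(a)_\lambda\gamma]=\xi(a)\one\quad(a\in\n).$$
Let $B_\gamma$ be the quotient of the commutant of $\gamma$ by its ideal generated by $\gamma$. Then $B_\gamma$ is an $\fl$-algebra, and
$$H(\n,B)\cong H(\fl,B_\gamma).$$
The class of a cocycle commuting with $\gamma$ and $\varphi^\xi$ goes to the class of its image modulo $\gamma$ and $\varphi^\xi$.
\end{lemma}

\begin{proof}
Choose a homogeneous $b\in\n$ with $\xi(b)=1$. In $C=C(\n,B)$ put
$$\psi=d\gamma=\pm\varphi^\xi,\qquad y=[{d\varphi_b}_\lambda\varphi_b]=\pm\varphi_{[b,b]},\qquad \eta=\varphi_b-\tfrac12\gamma y.$$
We claim that $\gamma,\psi,\eta,d\eta$ are locally nilpotent, and that their only non-zero brackets are non-zero scalars pairing $\gamma$ with $d\eta$ and $\psi$ with $\eta$.

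If $b$ is even, then $y=0$ and the claim is immediate. Let $b$ be odd. Since $\xi([b,b])=0$ and $[b,[b,b]]=0$, the elements $\gamma,\psi,y,dy$ commute with each other, and $y,dy$ commute with $\varphi_b,d\varphi_b$. Applying $d$ to $[\gamma_\lambda\varphi_b]=0$ gives $[\psi_\lambda\varphi_b]=1$. Since $d\eta=d\varphi_b-\frac12(\psi y-\gamma\,dy)$, we get
$$[d\eta_\lambda\eta]=y-\tfrac12y-\tfrac12y=0.$$
Applying $d$ gives $[d\eta_\lambda d\eta]=0$, and the other brackets are clear. The modes of the odd element $d\eta$ have square zero. For $n\geq0$, $(\gamma y)_{(n)}$ is a locally finite sum of commuting operators of square zero, and it commutes with $(\varphi_b)_{(n)}$. So $\eta$ is locally nilpotent, and the claim follows.

The four elements generate a $d$-stable free field algebra $K$. As a complex, $K$ is the symmetric algebra of an acyclic complex, so $H(K)=\C$. By Lemma \ref{split}, $C=C'\otimes K$ with $C'=\Com(K,C)$.

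Let $A\subset K$ be generated by $\gamma$ and $\psi$. Then $H(A)=\C$ and $\Com(A,K)=A$. Therefore $Z:=\Com(A,C)=C'\otimes A$, and both maps
$$C\hookleftarrow Z\twoheadrightarrow Z/(\gamma,\psi)\cong C'$$
are quasi-isomorphisms.

On the other hand, $\Lambda(\n)=\Lambda(\fl)\otimes\Lambda(\C b)$ shows that $Z/(\gamma,\psi)=B_\gamma\otimes\Lambda(\fl)$. Write $Q=Q_\fl+\psi X$, where $Q_\fl\in Z$ is the BRST element of $\fl$. The element $X$ does not contain $\varphi_b$, because $[\n,\n]\subset\fl$. It commutes with $\psi$, and $[X_\lambda\gamma]$ is a scalar. So $X_{(n)}Z\subset Z$ for $n\ge0$, and for $v\in Z$
$$(\psi X)_{(0)}v=\sum_{n\ge0}\psi_{(-n-1)}X_{(n)}v\in(\gamma,\psi).$$
Thus the differential of the quotient is that of $C(\fl,B_\gamma)$.
\end{proof}

\begin{proposition}\label{kirillov}
Let $\fr$ be the radical of $(\n,\chi)$, and let $\fr\subset\n'\subset\n$ be a subspace. Put $\fv=\n'/\fr\subset\n/\fr$ and $\fu=\fv^\perp/(\fv\cap\fv^\perp)$. Then
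$$\cH(\n',\chi)\cong\cH(\n,\chi)\otimes F(\fu).$$
In particular, $\cH(\n',\chi)\cong\cH(\n,\chi)$ if $\fv$ is coisotropic.
\end{proposition}
\begin{proof}
Let $\widetilde\fw=(\n/\fr)\oplus\fu$, with the opposite form on $\fu$. The right-hand side is $H(\n,V\otimes F(\widetilde\fw))$. The subspace $\fa=\{(y,\bar y)\mid y\in\fv^\perp\}$ of $\widetilde\fw$ is isotropic. A homogeneous basis $y_1,\dots,y_t$ of $\fa$ defines linearly independent functionals on $\n$ with common kernel $\n'$.

Apply Lemma \ref{gauge} successively to $\Phi_{y_1},\dots,\Phi_{y_t}$. Each application replaces the current symplectic space by the subquotient $y_j^\perp/\C y_j$ and keeps the formula for $J$. We arrive at $H(\n',V\otimes F(\fa^\perp/\fa))$. The map $\fv\to\fa^\perp/\fa$ has kernel $\fv\cap\fv^\perp$, and it is onto by a dimension count. So the result is $\cH(\n',\chi)$.
\end{proof}

\subsection{Moving the grading}
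Let $x,z$ be commuting grading elements, and let $\epsilon>0$ be a small rational number. Then $\n(x+\epsilon z)$ is the sum of $\g_{>1/2}(x)$ and the part of $\g_{1/2}(x)$ on which $\ad z$ has non-negative eigenvalues.

\begin{lemma}\label{wall}
Let $f\in\g_{-1}(x)$ and $f''\in\g_{>-1}(x)$ be even, with $[z,f]=0$. Put $\chi=\chi_{f+f''}$. If $\g^f\cap\g_{1/2}(x)\subset\n(x+\epsilon z)$, then $\cH(\n(x+\epsilon z),\chi)\cong\cH(\n(x),\chi)$.
\end{lemma}
\begin{proof}
On $\n(x)$ the form $\chi([a,b])$ equals $(f|[a,b])$. It is $z$-invariant, and its radical is $\g_{>1/2}(x)\oplus(\g^f\cap\g_{1/2}(x))$. The non-negative part of a $z$-invariant symplectic space is coisotropic, so Proposition \ref{kirillov} applies.
\end{proof}

The algebra $\n(x+tz)$ changes only at finitely many values of $t$, all rational. Applying the lemma to $\pm z$, we see that $\cH(\n(x+tz),\chi)$ is constant on any interval on which $\g^f\cap\g_{1/2}(x+tz)=0$ and $f''\in\g_{>-1}(x+tz)$.

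We call $x$ \emph{good} for $f$ if $[x,f]=-f$ and $\g^f\subset\g_{<1/2}(x)$.

\begin{corollary}\label{good}
If $x$ is good for $f$, then $\cH(\n(x),\chi_f)\cong H_f(V)$.
\end{corollary}
\begin{proof}
By the graded Jacobson--Morozov theorem, $f$ has a Dynkin element $x_0$ commuting with $x$. All rational points of the segment from $x_0$ to $x$ are good for $f$. Apply the preceding observation with $z=x-x_0$ and $f''=0$.
\end{proof}

\section{Inverse reduction along an elementary step}\label{steps}

In this section we construct the embeddings from which Theorems \ref{main-min} and \ref{main-A} are composed.

\subsection{Elementary steps}

\begin{definition}\label{def-step}
Let $f$ be nilpotent with Dynkin element $x_0$. An \emph{elementary step} from $f$ to $f+f'$ consists of even elements $f',E$ and commuting grading elements $z,h$ which commute with $f$ and $x_0$. With $x=x_0+z$, we require:
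\begin{itemize}
\item[(S1)] $[x,f']=[h,f']=-f'$, and $[z,f']=-sf'$ for some $s\in\Q$;
\item[(S2)] $\g^f\cap\g_{>1/2}(x)=\C E$ and $(f'|E)=-1$;
\item[(S3)] $\g^{f+f'}\cap\g_{1/2}(x)=0$.
\end{itemize}
We put $\fw=\g^f\cap\g_{1/2}(x)$, and we fix $m\geq1$ such that the eigenvalues of $\ad h$ lie in $\frac1m\Z$.
\end{definition}

By (S2), $E$ is a joint eigenvector of $x,h,z$. Its eigenvalues are $1,1,s$, because it pairs with $f'$. Its $x_0$-degree $1-s$ is not positive, so $s\ge1$. The proof below shows that $\fw$ has the dimension of a symplectic superspace, so $F(\fw)$ is defined. Put
$$\F=F(\fw)\otimes\Pi^{1/m}(0),\qquad \T(V)=H_{f+f'}(V)\otimes\F.$$

\begin{theorem}\label{step}
For every elementary step and every $k$ there are a homomorphism $\Phi:H_f(V)\to\T(V)$, an even element $\bE\in H_f(V)$ and an automorphism $\sigma$ of $\T(V)$, all natural in $V$, such that:
\begin{itemize}
\item[(1)] $\Phi(\bE)=u$, $\sigma^m=1$ and $\sigma(u^{1/m})=e^{2\pi i/m}u^{1/m}$;
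\item[(2)] $\ker\Phi$ consists of the vectors killed by a power of $\bE_{(-1)}$;
\item[(3)] the image of $\Phi$ lies in $\T(V)^\sigma$, and every vector of $\T(V)^\sigma$ is sent into this image by a power of $u_{(-1)}$.
\end{itemize}
If $f=0$, then $\bE=E$.
\end{theorem}

\begin{proof}
\emph{Step 1: a common model for the two reductions.} Put $x_t=x_0+tz$ and $t_*=1-\frac1{2s}$, so that $E\in\g_{1/2}(x_{t_*})$. Let $0\le t<1$. A joint eigenvector in $\g^f$ of $x_t$-degree at least $\frac12$ has positive $z$-eigenvalue, hence $x$-degree greater than $\frac12$. By (S2), $\g^f\cap\g_{1/2}(x_t)$ is therefore $\C E$ for $t=t_*$ and zero for all other $t\in[0,1)$.

Let $\n=\n(x_{t_*})$. Since $f'$ has $x_{t_*}$-degree $-\frac12$, the functional $\xi=-\chi_{f'}|_\n$ is a character with $\xi(E)=1$. Put $\fl=\ker\xi$ and $B=B(\n,\chi_f)$. We claim that
\begin{equation}\label{two-models}
H(\fl,B)\cong H_f(V),\qquad H(\n,B\otimes\C_{-\xi})\cong H_{f+f'}(V)\otimes F(\fw).
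\end{equation}

The element $E$ lies in the radical of $(\n,\chi_f)$, so $H(\fl,B)=\cH(\fl,\chi_f)$. The radical of $(\fl,\chi_f)$ is $\g_{>1/2}(x_{t_*})$. As $s>0$, the algebra $\n(x_{t_*-\epsilon})$ lies in $\fl$, and it is coisotropic modulo this radical. Proposition \ref{kirillov}, followed by Lemma \ref{wall} on $[0,t_*)$, gives the first isomorphism.

Next put $\chi=\chi_{f+f'}$, so that $H(\n,B\otimes\C_{-\xi})=\cH(\n,\chi)$. For $t<1$ the $x_t$-degree of $f'$ exceeds $-1$. Also $E\in\n(x_{t_*+\epsilon})$. So Lemma \ref{wall}, with $f''=f'$, gives $\cH(\n,\chi)\cong\cH(\n(x_{1-\epsilon}),\chi)$.

Decompose $\g_{1/2}(x)=\fp_-\oplus\fp_0\oplus\fp_+$ by the sign of the $z$-eigenvalue. By (S3), the form $\chi([a,b])$ is non-degenerate on this space. The image of $\n(x_{1-\epsilon})$ in it is $\fv=\fp_-\oplus\fp_0$, and on $\fv$ the form equals $(f|[a,b])$. The latter form is $z$-invariant, and its radical on $\g_{1/2}(x)$ is $\fw\subset\fp_+$. Hence $\fv\cap\fv^\perp=\fp_-$, and in each parity
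$$\dim\fv^\perp-\dim\fp_-=\dim\fp_+-\dim\fp_-=\dim\fw.$$
Proposition \ref{kirillov} gives $\cH(\n(x_{1-\epsilon}),\chi)\cong\cH(\n(x),\chi)\otimes F(\fw)$.

By Corollary \ref{good}, it remains to show that $x$ is good for $f+f'$. In view of (S3), suppose that $0\neq y\in\g^{f+f'}\cap\g_{>1/2}(x)$. The component $y_0$ of $y$ with the largest $z$-eigenvalue commutes with $f$. So it is a non-zero multiple of $E$, and
$$0=(z|[f+f',y])=-s(f'|y)=-s(f'|y_0)\ne0.$$
This contradiction proves (\ref{two-models}).

\emph{Step 2: localization.} Make each of $P=W,\ \Pi(0),\ \Pi^{1/m}(0)$ an $\n$-algebra by $a\mapsto-\xi(a)u$, and put $C_P=C(\n,B\otimes P)$. Lemma \ref{gauge}, applied to $-\gamma\in W$, gives
$$H(C_W)\cong H(\fl,B)\cong H_f(V).$$
Let $\bE$ be the class of the cocycle $u$. If $f=0$, then $\n=\C E$ and $d\varphi_E=E-u$, so $\bE=E$.

The operator $u_{(-1)}$ commutes with $d$. By Lemma \ref{fms}, $C_{\Pi(0)}$ is the direct limit of $C_W$ along $u_{(-1)}$. Hence $H(C_{\Pi(0)})$ is the direct limit of $H_f(V)$ along $\bE_{(-1)}$.

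Put $C=C_{\Pi^{1/m}(0)}$. The automorphism $\sigma=\exp(2\pi i\,p_{(0)})$ of $C$ commutes with $d$, and its fixed points form $C_{\Pi(0)}$. Let $\Phi$ be induced by the inclusion $C_W\subset C$. Then (1)--(3) hold with $H(C)$ in place of $\T(V)$.

\emph{Step 3: splitting off the lattice part.} The element $h$ normalizes $\n$ and fixes $\chi_f$. Let $\hat h\in B\otimes\Lambda(\n)$ be the sum of $h\in V$ and the quadratic currents by which $h$ acts on the free fields of $B$ and on the ghosts. Then $[\hat h_\lambda\hat h]=\kappa\lambda$ for a scalar $\kappa$. Put
$$p'=p+\hat h-\tfrac\kappa2c.$$

All terms of $Q$ are $h$-invariant except $u\varphi^\xi$, whose $h$-weight $-1$ is cancelled by its $p_{(0)}$-weight. So $p'_{(0)}Q=0$. The only possible contributions to $p'_{(n)}Q$, $n\ge1$, are ghosts $\varphi^i$ with coefficients $k(h|a_i)$ and $\operatorname{str}_\n(\ad h\,\ad a_i)$. These vanish, because $h$ has $x_{t_*}$-degree zero and $a_i$ has positive degree. Thus $dp'=0$.

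The cocycles $p',c,u^r$ ($r\in\frac1m\Z$) satisfy the defining relations of $\Pi^{1/m}(0)$. They generate a copy $\Pi'$ of it which satisfies Lemma \ref{split}(b). Therefore $C=C'\otimes\Pi'$ as complexes, with zero differential on $\Pi'$.

Let $A$ be the commutative subalgebra generated by $c$ and the $u^r$. It is its own commutant both in $\Pi'$ and in the original factor $\Pi^{1/m}(0)$. Hence
$$C'\otimes A=\Com(A,C)=B\otimes A\otimes\Lambda(\n).$$
This algebra contains $Q$. Dividing it by the ideal generated by $u^{1/m}-\one$, we get $C'\cong C(\n,B\otimes\C_{-\xi})$. By (\ref{two-models}), $H(C)\cong\T(V)$, and the class of $u^r$ corresponds to $u^r$.
\end{proof}

\subsection{Simple quotients}
By Lemma \ref{fms} and Theorem \ref{step}(1), we have the natural decomposition
\begin{equation}\label{eigen}
\T(V)=\bigoplus_{j=0}^{m-1}u^{j/m}_{(-1)}\,\T(V)^\sigma .
\end{equation}
By Lemma \ref{split}, the ideals of $\T(V)$ are the spaces $I\otimes\F$, where $I$ is an ideal of $H_{f+f'}(V)$. In particular they are stable under the inverse of $u_{(-1)}$.

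We call a nilpotent element \emph{accessible} if it is reached from $0$ by elementary steps and conjugations. The next statement is known in many cases (see \cite{Ar1,Ar2}), but here it follows directly from Theorem \ref{step}.

\begin{proposition}\label{simple}
If $f$ is accessible, then $\W^k(\g,f)\to H_f(V)$ is onto for every $V$, and $H_f(V_k(\g))$ is either zero or $\W_k(\g,f)$.
\end{proposition}
\begin{proof}
This holds for $f=0$. We pass from $f$ to $f+f'$. Surjectivity follows from Theorem \ref{step}(3) and (\ref{eigen}).

Assume that $H=H_{f+f'}(V_k(\g))\ne0$, and put $\T=H\otimes\F$. Then $H_f(V_k(\g))$ is non-zero, hence simple. A non-zero $\sigma$-stable ideal of $\T$ contains a non-zero vector of $\T^\sigma$, by (\ref{eigen}). So it contains a non-zero vector of the image of $\Phi$, and therefore $\one$.

It follows that the $\sigma$-conjugates of a maximal ideal of $\T$ have zero intersection. By the Chinese remainder theorem, $H$ is a finite product of simple vertex algebras. The units of the factors are central idempotents, so they are killed by the weight operator, which is a derivation of the $(-1)$-product. The weight zero subspace of $H$ is $\C\one$. Hence $H$ is simple.
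\end{proof}

\begin{theorem}\label{chain}
Let $f_1$ be accessible, and let $f_2$ be reached from $f_1$ by elementary steps and conjugations. Let $\F$ be the tensor product of the free field algebras of these steps. Then the composite
$$\W^k(\g,f_1)\to\W^k(\g,f_2)\otimes\F$$
is injective. If $H_{f_1}(V_k(\g))\ne0$, it induces an embedding of $\W_k(\g,f_1)$ into $\W_k(\g,f_2)\otimes\F$ if and only if $H_{f_2}(V_k(\g))\ne0$.
\end{theorem}
\begin{proof}
For injectivity it suffices to treat one step. The class $\bar\bE$ of $\bE$ in the $C_2$-algebra is mapped to a unit of a non-zero ring, so it is not nilpotent. An even element of a free supercommutative algebra which is not nilpotent is not a zero divisor. On the graded algebra of Li's filtration, $\bE_{(-1)}$ acts as multiplication by $\bar\bE$. Hence $\bE_{(-1)}$ is injective, and so is $\Phi$.

If $H_{f_2}(V_k(\g))\neq0$, naturality and Proposition \ref{simple} give a unital homomorphism $\W_k(\g,f_1)\to\W_k(\g,f_2)\otimes\F$. It is injective because its source is simple.

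Conversely, let $I_f$ be the kernel of $\W^k(\g,f)\to H_f(V_k(\g))$. For one step, Theorem \ref{step} and (\ref{eigen}) show that $\Phi(I_f)$ generates the ideal $I_{f+f'}\otimes\F$. Thus the image of $I_{f_1}$ generates $I_{f_2}\otimes\F$. If $H_{f_2}(V_k(\g))=0\neq H_{f_1}(V_k(\g))$, then $I_{f_1}$ is the maximal graded ideal and its image generates the whole target. So the map does not descend.
\end{proof}

\section{Realization of $V_k(\g)$ by the minimal $\W$-algebra}\label{minimal}

Recall from \cite{KRW,KW} that a minimal root $\theta$ defines an $sl(2)$-triple $e_\theta,2x_\theta,f_\theta$ such that $\ad x_\theta$ grades $\g$ as
$$\g=\C f_\theta\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\C e_\theta.$$
With our normalization, $(e_\theta|f_\theta)=1$.

\begin{proof}[Proof of Theorem \ref{main-min}]
The data
$$z=h=x_\theta,\qquad E=e_\theta,\qquad f'=-f_\theta$$
form an elementary step from $0$ to a conjugate of $f_\theta$, with $\fw=\g_{1/2}$ and $m=2$.

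If $\g$ is a Lie algebra, then $\theta$ is conjugate to a simple root under the Weyl group. As in \cite{Liu}, we may then take for $h$ the corresponding conjugate of a fundamental coweight. This gives $m=1$, and $\dim\g_{1/2}=2h^\vee-4$.

Put $v_n=e_\theta(-1)^n\one$. Then
$$f_\theta(1)v_n=n(k-n+1)v_{n-1}.$$
If $k\notin\Z_{\ge0}$, all $v_n$ are non-zero in $V_k(\g)$. By Theorem \ref{step}(2) we have $\Phi(\one)\neq0$, so $H_{f_\theta}(V_k(\g))\neq0$. Theorem \ref{chain} gives the embedding.

Let $k\in\Z_{\ge0}$. On the weight $n$ subspace of $V^k(\g)$ the eigenvalues of $x_\theta$ are at most $n$. So $y(n)v_{k+1}=0$ for $y\in\g_j$ and $n\geq1$, except possibly when $(j,n)=(-1,1)$. That case is covered by the displayed formula. Hence $v_{k+1}$ generates a proper ideal and vanishes in $V_k(\g)$. Since $e^{(k+1)c}\ne0$, no homomorphism sends $e_\theta$ to $e^c$.
\end{proof}

\section{Realizations in type $A$}\label{typeA}

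In this section $\g=sl(M|N)$ with $M\neq N$. We compute in $gl(M|N)$ and subtract scalar matrices from the grading elements.

\subsection{Moving one box}
Decompose $\C^{M|N}=\bigoplus U_r$ into Jordan blocks of $f$. Each block is even or odd, and we write $\mu_r=\dim U_r$. Fix blocks $i\ne j$ of the same parity with $a=\mu_i\ge b=\mu_j$. Call another block $U_r$ \emph{long} if $\mu_r>a$, \emph{short} if $\mu_r<b$, and \emph{intermediate} otherwise.

\begin{proposition}\label{box}
There is an elementary step with $m=1$ which replaces the block sizes $(a,b)$ by $(a+1,b-1)$. Each intermediate block contributes two basis vectors to $\fw$. They are even if the block has the parity of $U_i$, and odd otherwise.
\end{proposition}
\begin{proof}
Let $h$ be the projection onto $U_i$. Let $z$ act on $U_r$ by $\frac12\mu_r+\epsilon_r$, where
$$\epsilon_r=\begin{cases}\ \ \frac12&\text{if $r=i$ or $U_r$ is short},\\ \ \ 0&\text{if $U_r$ is intermediate},\\ -\frac12&\text{if $r=j$ or $U_r$ is long.}\end{cases}$$
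The maps $U_q\to U_r$ commuting with $f$ have a basis with $x_0$-degrees $-\frac12|\mu_r-\mu_q|-l$, where $0\le l<\min(\mu_q,\mu_r)$. Their $x$-degrees are
$$\epsilon_r-\epsilon_q-\max(\mu_q-\mu_r,0)-l.$$
This can be positive only if $\epsilon_r>\epsilon_q$. If in addition $U_r$ is short or $U_q$ is long, then $\mu_q>\mu_r$, and the degree is not positive.

Hence the part of $\g^f$ of positive degree is spanned by the embeddings of $\C[f]$-modules
$$\iota_{ij}:U_j\to U_i,\qquad \iota_{ir}:U_r\to U_i,\qquad \iota_{rj}:U_j\to U_r\qquad(U_r\text{ intermediate}).$$
The first has degree $1$, and the others have degree $\frac12$. We normalize them so that $\iota_{ir}\iota_{rj}=\iota_{ij}$. Up to order, the only non-zero brackets among them are $[\iota_{ir},\iota_{rj}]=\iota_{ij}$.

Choose Jordan bases $v_1,\dots,v_a$ of $U_i$ and $w_1,\dots,w_b$ of $U_j$, with $fv_l=v_{l+1}$, $fw_l=w_{l+1}$ and $\iota_{ij}w_l=v_{a-b+l}$. Let $f'$ be the matrix unit $v_a\mapsto w_b$. It pairs non-trivially with $\iota_{ij}$. So (S1) and (S2) hold, with $E$ a multiple of $\iota_{ij}$.

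The form $(f'|[\cdot,\cdot])$ is non-degenerate on $\fw$, which is the radical of $(f|[\cdot,\cdot])$ on $\g_{1/2}(x)$. Hence $(f+\tau f'|[\cdot,\cdot])$ is non-degenerate on $\g_{1/2}(x)$ for small $\tau\ne0$. Conjugating by the torus generated by $h$ gives (S3).

Finally, the vectors $v_1,\dots,v_a,w_b$ and the vectors $w_l-v_{a-b+1+l}$, $1\le l<b$, form Jordan chains of $f+f'$ of lengths $a+1$ and $b-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-A}]
Nilpotent orbits correspond to pairs of partitions, and the closure order is the product of the two dominance orders. It is generated by the moves of Proposition \ref{box}. So every nilpotent element is accessible, and Theorem \ref{chain} applies.
\end{proof}

\subsection{The principal case and further examples}
For a simple Lie algebra, $H_f(V_k(\g))\neq0$ if and only if $f$ lies in the associated variety of $V_k(\g)$. For $sl(n)$ at an admissible level with denominator $q$, this variety is $\{y\mid y^q=0\}$. Both results are proved in \cite{Ar2}. Following the chain of hook partitions, we obtain:

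\begin{corollary}
Let $k+n=p/q$ with $(p,q)=1$ and $p,q\geq n$, and let $f$ be principal. Then
$$V_k(sl(n))\subset\W_k(sl(n),f)\otimes\Pi(0)^{\otimes(n-1)}\otimes W^{\otimes(n-1)(n-2)/2}.$$
At an admissible level with denominator $q<n$, the universal embedding does not descend.
\end{corollary}

\begin{example}\label{example-B}
The nilpotent orbits of $so(5)$ and $so(7)$ form the chains
\begin{gather*}
[1^5]<[2^2,1]<[3,1^2]<[5],\\
[1^7]<[2^2,1^3]<[3,1^4]<[3,2^2]<[3^2,1]<[5,1^2]<[7].
\end{gather*}
Every link is an elementary step. The first link of each chain is the step of Section \ref{minimal}.

For the links starting at $[2^2,1]$, $[2^2,1^3]$, $[3,1^4]$, $[3,2^2]$, take a second $sl(2)$ commuting with that of $f$, such that the vector representation is respectively
$$(2,2)+(1,1),\quad (2,2)+3(1,1),\quad (3,1)+2(1,2),\quad (3,1)+(2,2).$$
Here $(a,b)$ is the outer product of the irreducible modules of dimensions $a$ and $b$. Let $f'$ and $z=h$ be the negative root vector and the Dynkin element of the second $sl(2)$. The only summand $(a,b)$ of the exterior square with $b\ge a+2$ is this $sl(2)$ itself, which gives (S2). Condition (S3) holds because $x$ is a Dynkin element of $f+f'$.

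For the links starting at $[3,1^2]$, $[3^2,1]$, $[5,1^2]$, the reductive centralizer is spanned by an element with eigenvalues $0,\pm1$ on the vector representation. Let $z$ be respectively $2$, $1$, $3$ times this element. Then $\g_{1/2}(x)=0$, and $\g^f\cap\g_{>0}(x)$ is a line $\C E$ of degree $1$. Take a joint eigenvector $f'$ with $(f'|E)=-1$, and put $h=z/s$. Since $x$ is good for $f+f'$, the new orbit has dimension $\dim\g-\dim\g_0(x)$. This is $8$, $16$, $18$, as required.

Thus Theorem \ref{chain} applies to all comparable pairs of orbits in $so(5)$ and $so(7)$.
\end{example}

\section{Realization for an arbitrary nilpotent element}\label{formal}

In this section $\g$ is a simple Lie algebra, $f$ is any nilpotent element, and $\chi=\chi_f$. We use the Dynkin grading. Let $\fm$ be the sum of $\g_{\ge1}$ and a Lagrangian subspace of $\g_{1/2}$. Its dimension $n$ is half the dimension of the orbit of $f$.

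Regard $V$ as an $\fm$-algebra by $J(a)=a+\chi(a)$. Let $C=C(\fm,V)$, with BRST element $Q_0$ and differential $d_0$. By Proposition \ref{kirillov}, $H(C,d_0)\cong H_f(V)$.

\subsection{The completed tensor product}
Choose a homogeneous basis $a_1,\dots,a_n$ of $\fm$, ordered by increasing degree. Let $\D=W^{\otimes n}$, with generators $\beta_i,\gamma^i$. We regard the $\gamma^i$ as exponential coordinates on the unipotent group of $\fm$.

For $a_i\in\g_j$ give $\beta_i$ degree $2j$ and $\gamma^i$ degree $-2j$. This defines a grading $\D=\bigoplus_{r\in\Z}\D_r$ which is respected by $\partial$ and by all products. For a vertex algebra $A$ put
$$A\hotimes\D=\Big\{\sum_{r\ge r_0}v_r\ \Big|\ r_0\in\Z,\ v_r\in A\otimes\D_r\Big\}.$$
All products $v_{(l)}v'$ extend to this space. As for $\hbar$-adic vertex algebras, locality holds separately in each degree. A homomorphism is a linear map preserving $\one$ and all products.

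Let $a^L$ and $a^R$ be the left and right invariant vector fields of $a\in\fm$. For a vector field $v=\sum P^l\partial_l$ put $\rho(v)=\sum P^l(\gamma)\beta_l$. In the invariant vector fields, $P^l$ involves only those $\gamma^i$ with $\deg a_i<\deg a_l$. So there are no double contractions in Wick's formula, and
$$\rho_L(a)=\rho(a^L),\qquad\rho_R(a)=-\rho(a^R)$$
are two commuting systems of $\fm$-currents.

They are locally nilpotent. Indeed, give $\beta_i$ weight $1$ and $\gamma^i$ weight $0$. The positive modes lower the weight. The zero modes raise the degree, which is bounded above on each weight space.

Use $\rho_L$ to make $\D$ an $\fm$-algebra. Then $C(\fm,V\otimes\D)=C\otimes\D$, with
$$Q=Q_0+\sum_i\rho_L(a_i)\varphi^i,\qquad d=Q_{(0)}.$$
The following is a form of the basic property of chiral differential operators on a group (cf. \cite{AG}).

\begin{lemma}\label{regular}
There is a natural isomorphism $H(C\otimes\D,d)\cong V$. It sends the class of $\rho_R(a)$ to $J(a)$.
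\end{lemma}
\begin{proof}
Apply Lemma \ref{gauge} successively to $\gamma^1,\dots,\gamma^n$. The first application replaces $\fm$ by the subalgebra spanned by $a_2,\dots,a_n$, and $\D$ by the analogous algebra for this subalgebra. After $n$ applications only $V$ remains.

Write $\operatorname{Ad}(g^{-1})a=\sum M^i(g)a_i$. Then $a^R=\sum M^ia_i^L$ and $a_j^LM^i=-\sum_l c_{jl}^iM^l$. The second identity cancels the ghost currents in
$$d\Big(\sum_iM^i(\gamma)\varphi_i\Big)=\sum_iM^i(\gamma)J(a_i)-\rho_R(a).$$
There are no normal ordering corrections. Indeed $c^i_{il}=0$, the function $M^i$ involves only those $\gamma^l$ with $\deg a_l<\deg a_i$, and the coefficient of $\partial_l$ in $a_i^L$ is constant unless $\deg a_l>\deg a_i$.

The cocycle $\sum M^i(\gamma)J(a_i)$ commutes with all $\gamma^l,\varphi^l$, and it equals $J(a)$ at $\gamma=0$. The last assertion of Lemma \ref{gauge} finishes the proof.
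\end{proof}

\begin{lemma}\label{moser}
There is a natural automorphism $G$ of $C\hotimes\D$ such that $GdG^{-1}=d_0$ and $G\rho_R(a)=\rho_R(a)$.
\end{lemma}
\begin{proof}
First let $V=V^k(\g)$. Let $\mathcal U=\C\one\oplus\bigoplus_{r>0}\mathcal U_r$ be the subalgebra of $\D$ generated by $\rho_L(\fm)$, and put
$$\mathfrak L_r=(C\otimes\mathcal U_r)/\partial(C\otimes\mathcal U_r).$$
The $0$-th product makes $\mathfrak L=\prod_{r\ge0}\mathfrak L_r$ a Lie superalgebra. It acts on $C\hotimes\D$ by derivations, and $[Q,Q]=0$ in $\mathfrak L$.

For $r>0$ the map $\partial$ is injective on $C\otimes\mathcal U_r$. Indeed, a vector killed by $\partial$ is central in $C\otimes\D$, so it lies in $C\otimes\one$. We get an exact sequence
$$H^1(C,d_0)\otimes\mathcal U_r\to H^1(\mathfrak L_r,d_0)\to H^2(C,d_0)\otimes\mathcal U_r.$$
The outer terms vanish by \cite[Theorem 4.1]{KW}. Hence $H^1(\mathfrak L_r,d_0)=0$.

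Suppose that $Q$ has been conjugated to $Q_0+q_r+\cdots$, where $q_r\in\mathfrak L_r$, $r>0$, and the dots have higher degree. The relation $[Q,Q]=0$ gives $d_0q_r=0$. So $q_r=d_0P_r$ for some $P_r\in\mathfrak L_r$ of ghost number zero, and $\exp(\ad P_r)$ removes the term $q_r$.

Starting with $r=1$, we obtain the convergent product $G=\cdots\exp(P_2)\exp(P_1)$, which conjugates $d$ to $d_0$. It fixes $\rho_R(a)$, because $\rho_R(a)$ commutes with $C\otimes\mathcal U$. For a quotient $V$ of $V^k(\g)$ we use the images of the same $P_r$.
\end{proof}

\subsection{Proof of Theorem \ref{main-formal}}
The two lemmas give a natural homomorphism
$$\Psi:V\cong H(C\otimes\D,d)\to H(C\hotimes\D,d)\cong H(C\hotimes\D,d_0)=H_f(V)\hotimes\D,$$
and $\Psi(J(a))=\rho_R(a)$ for $a\in\fm$.

Assume that $H_f(V_k(\g))\ne0$. The image $\overline\W$ of $\W^k(\g,f)$ in this algebra is a non-zero graded quotient, so it maps onto $\W_k(\g,f)$. By naturality, $\Psi(V_k(\g))\subset\overline\W\hotimes\D$. We obtain a unital homomorphism $V_k(\g)\to\W_k(\g,f)\hotimes\D$, and it is injective because $V_k(\g)$ is simple.

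Conversely, assume that $\Psi$ descends and that $H_f(V_k(\g))=0$. Then $\one=d_0y$ for some $y\in V_k(\g)\otimes\Lambda(\fm)$ of ghost number $-1$. Applying $\Psi\otimes\mathrm{id}$ gives $\one=d'y'$, where $d'$ is the BRST differential of the currents $\rho_R$ and $y'$ has ghost number $-1$.

Give $\beta_i,\varphi_i$ weight $1$, and give $\gamma^i,\varphi^i$ and all of $\W_k(\g,f)$ weight $0$. The operator $d'$ preserves this weight, and every term of $y'$ has positive weight. This is a contradiction. \qed

\section{The principal nilpotent element outside type $A$}\label{obstruction}

In this section we prove Theorem \ref{main-nogo}. The associated variety of $\Pi(0)^{\otimes a}\otimes W^{\otimes b}$ is $Y=T^*((\C^\times)^a\times\C^b)$.

\subsection{Existence in type $A$}
Consider a step of Proposition \ref{box} for $sl(n)$. By Theorem \ref{step}(3), the map of $C_2$-algebras
$$\C[\mathcal S_f][\bar\bE^{-1}]\to\C[\mathcal S_{f+f'}]\otimes\C[T^*\C^\times\times\fw]$$
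is onto. The formula $\dim gl(n)^f=\sum_{q,r}\min(\mu_q,\mu_r)$ gives
$$\dim\g^f=\dim\g^{f+f'}+2+\dim\fw.$$
So the two rings are domains of the same dimension, and the map is an isomorphism. Each step thus induces an open immersion, and so does a composite of steps.

\subsection{Non-existence in the other types}
Let $\g$ have rank $r$, Cartan subalgebra $\mathfrak h$ and Weyl group $\Gamma$. Let $G\supset T$ be the simply connected group and its maximal torus. For principal $f$ the Poisson bracket of $\mathcal S_f$ is zero. Assume that $\mathcal S_f\times Y$ is Poisson isomorphic to an open subset of $\g^*$.

Comparing the Poisson centres of the function fields, we get
$$K:=\C(\mathcal S_f)=\C(\g^*)^G=\C(\mathfrak h^*)^\Gamma.$$
Hence $Y_K$ is an open subset of the generic fibre $X$ of the coadjoint quotient.

Extend scalars to $L=\C(\mathfrak h^*)$, which is Galois over $K$ with group $\Gamma$. Then $X_L\cong(G/T)_L$, and $\Gamma$ acts through its actions on $L$ and on $G/T$. The units on $X_L$ are constant, and $\Pic X_L$ is the weight lattice with the standard action of $\Gamma$. We also have $\Pic Y_L=0$, and $\mathcal O(Y_L)^\times/L^\times=\Z^a$ with trivial action.

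Let $\Sigma$ be the set of prime divisors of $X_L$ in the complement of $Y_L$. There is an exact sequence of $\Gamma$-modules
$$0\to\Z^a\to\Z^\Sigma\to\Pic X_L\to0.$$
So the permutation representation $\C^\Sigma$ is the sum of $\mathfrak h^*$ and trivial representations. Since $\mathfrak h^*$ is irreducible and non-trivial, some orbit $\Sigma_0\subset\Sigma$ satisfies $\C^{\Sigma_0}\cong\C\oplus\mathfrak h^*$.

Thus $\Gamma$ acts faithfully and transitively on $r+1$ points. A reflection has trace $r-1$ on $\C^{\Sigma_0}$, so it acts as a transposition. A transitive group generated by transpositions is the full symmetric group. Therefore $\Gamma\cong S_{r+1}$, with the reflections corresponding to the transpositions, and $\g$ is of type $A_r$. \qed

\begin{thebibliography}{CKPR}

\bibitem[A]{A} D. Adamovi\'c, Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$, Comm. Math. Phys. 366 (2019), 1025--1067.

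\bibitem[ACG]{ACG} D. Adamovi\'c, T. Creutzig, N. Genra, Relaxed and logarithmic modules of $\widehat{\mathfrak{sl}_3}$, Math. Ann. 389 (2024).

\bibitem[AKR]{AKR} D. Adamovi\'c, K. Kawasetsu, D. Ridout, A realisation of the Bershadsky--Polyakov algebras and their relaxed modules, arXiv:2007.00396.

\bibitem[Ar1]{Ar1} T. Arakawa, Representation theory of superconformal algebras and the Kac--Roan--Wakimoto conjecture, Duke Math. J. 130 (2005).

\bibitem[Ar2]{Ar2} T. Arakawa, Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of W-algebras, Int. Math. Res. Not. (2015).

\bibitem[ACF]{ACF} T. Arakawa, T. Creutzig, B. Feigin, Urod algebras and translation of W-algebras, Forum Math. Sigma 10 (2022).

\bibitem[ADS]{ADS} T. Arakawa, X. Dai, B. Song, Faithful localization of vertex algebra modules, arXiv:2610.34953.

\bibitem[AKM]{AKM} T. Arakawa, T. Kuwabara, F. Malikov, Localization of affine W-algebras, Comm. Math. Phys. 335 (2015).

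\bibitem[AG]{AG} S. Arkhipov, D. Gaitsgory, Differential operators on the loop group via chiral algebras, Int. Math. Res. Not. (2002).

\bibitem[BMR]{BMR} C. Beem, C. Meneghelli, L. Rastelli, Free field realizations from the Higgs branch, J. High Energy Phys. (2019).

\bibitem[BDT]{BDT} S. Berman, C. Dong, S. Tan, Representations of a class of lattice type vertex algebras, J. Pure Appl. Algebra 176 (2002).

\bibitem[BG]{BG} J. Brundan, S. Goodwin, Good grading polytopes, Proc. London Math. Soc. 94 (2007).

\bibitem[BN1]{BN1} D. Butson, S. Nair, Inverse Hamiltonian reduction in type A and generalized slices in the affine Grassmannian, arXiv:2503.19882.

\bibitem[BN2]{BN2} D. Butson, S. Nair, Inverse Hamiltonian reduction for affine W-algebras in type A, arXiv:2508.18248.

\bibitem[CKPR]{CKPR} J.-L. Colliot-Th\'el\`ene, B. Kunyavski\u{\i}, V. Popov, Z. Reichstein, Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?, Compos. Math. 147 (2011).

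\bibitem[DK]{DK} A. De Sole, V. Kac, Finite vs affine W-algebras, Jpn. J. Math. 1 (2006).

\bibitem[FFFN]{FFFN} J. Fasquel, Z. Fehily, E. Fursman, S. Nakatsuka, Connecting affine W-algebras: a case study on $\mathfrak{sl}_4$, arXiv:2408.13785.

\bibitem[FKN]{FKN} J. Fasquel, V. Kovalchuk, S. Nakatsuka, On Virasoro-type reductions and inverse Hamiltonian reductions for $W$-algebras and $W_\infty$-algebras, arXiv:2411.10694.

\bibitem[FN]{FN} J. Fasquel, S. Nakatsuka, Quantum Hamiltonian reductions for W-algebras, arXiv:2512.18743.

\bibitem[F1]{F1} Z. Fehily, Subregular W-algebras of type A, arXiv:2111.05536.

\bibitem[F2]{F2} Z. Fehily, Inverse reduction for hook-type W-algebras, arXiv:2306.14673.

\bibitem[FRR]{FRR} Z. Fehily, C. Raymond, D. Ridout, The principal W-algebra of $\mathfrak{psl}_{2|2}$, SIGMA 22 (2026), 030.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky, A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.

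\bibitem[FMS]{FMS} D. Friedan, E. Martinec, S. Shenker, Conformal invariance, supersymmetry and string theory, Nuclear Phys. B 271 (1986).

\bibitem[GJ]{GJ} N. Genra, T. Juillard, Reduction by stages for affine W-algebras, arXiv:2501.04501.

\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch, S. Sahi, Generalized and degenerate Whittaker models, Compos. Math. 153 (2017).

\bibitem[KRW]{KRW} V. Kac, S.-S. Roan, M. Wakimoto, Quantum reduction for affine superalgebras, Comm. Math. Phys. 241 (2003).

\bibitem[KW]{KW} V. Kac, M. Wakimoto, Quantum reduction and representation theory of superconformal algebras, Adv. Math. 185 (2004).

\bibitem[Li]{Li} H. Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005).

\bibitem[Liu]{Liu} G. Liu, Root vector localization and minimal nilpotent finite $W$-algebras, arXiv:2611.05855.

\bibitem[Lo]{Lo} I. Losev, Quantized symplectic actions and W-algebras, J. Amer. Math. Soc. 23 (2010).

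\bibitem[P1]{P1} A. Premet, Enveloping algebras of Slodowy slices and the Joseph ideal, J. Eur. Math. Soc. 9 (2007).

\bibitem[P2]{P2} A. Premet, Modular Lie algebras and the Gelfand--Kirillov conjecture, Invent. Math. 181 (2010).

\bibitem[S]{S} A. M. Semikhatov, Inverting the Hamiltonian reduction in string theory, arXiv:hep-th/9410109.

\end{thebibliography}

\end{document}
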